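# A short proof of the theorems of Savin and Wang on the Allen–Cahn equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the excess $|\nabla u-\sqrt{2W(u)}\,e|^2$ of an Allen–Cahn solution with energy density close to one decays down to the thickness of the interface, with no error term. Savin's classification of minimizers in dimensions at most seven follows in a few lines. We also deduce Wang's density gap theorem, his Allard-type regularity theorem and his tilt-excess decay estimate. The main point is an exact Caccioppoli inequality for the height function $e\cdot X-g^{-1}(u)$, where $g$ is the one-dimensional profile.

## 1. Introduction

Let $n\ge1$. Let $W\in C^3(\mathbb R)$ be nonnegative, with $W(\pm1)=0$, $W''(\pm1)>0$ and $W>0$ on $(-1,1)$. A *solution* in a ball of $\mathbb R^{n+1}$, or in all of $\mathbb R^{n+1}$, is a $C^2$ function with
$$\Delta u=W'(u),\qquad |u|<1,\qquad |\nabla u|^2\le 2W(u).$$
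Apart from the constants $\pm1$, this covers the standing assumptions of Wang [W], since $|u|\le1$ implies $|u|<1$ or $u\equiv\pm1$. For entire solutions the gradient bound is automatic, by Modica's theorem [M1].

Put $S=\sqrt{2W}$. Let $g:\mathbb R\to(-1,1)$ solve $g'=S(g)$, $g(0)=0$, and let $\sigma=\int_{\mathbb R} g'^2$. The *planar* solutions are $g(e\cdot X+t)$ with $|e|=1$. We write $X=(x,y)\in\mathbb R^n\times\mathbb R$, denote balls of $\mathbb R^n$ by $B'_r$, and set $\omega_n=|B_1'|$. The energy density ratio is
$$\Theta(X,r)=\frac1{\sigma\omega_nr^n}\int_{B_r(X)}\Big(\tfrac12|\nabla u|^2+W(u)\Big).$$
A hypothesis on $\Theta(X,r)$ includes the assumption that $u$ is a solution in $B_r(X)$. Finally, $u_\varepsilon(X)=u(X/\varepsilon)$.

### The known theorems

**Theorem A** (Savin [S1]; [W, Theorem 1.1]). *If $n\le6$, every entire solution that minimizes the energy under compactly supported perturbations is planar.*

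**Theorem B** ([W, Theorem 11.1]). *There is $\tau>0$ such that every entire solution with $\lim_{r\to\infty}\Theta(0,r)\le1+\tau$ is planar.*

**Theorem C** ([W, Theorem 9.1]). *Given $b,\alpha\in(0,1)$, there are $\varepsilon_A,\tau_A,R_A,K_A>0$ with the following property. Suppose $\varepsilon\le\varepsilon_A$, $|u(0)|\le1-b$ and $\Theta(0,R_A/\varepsilon)\le1+\tau_A$. Then, after a rotation, every level set $\{u_\varepsilon=t\}\cap(B_1'\times(-1,1))$ with $|t|\le1-b$ is the graph of a function whose $C^{1,\alpha}(B'_1)$ norm is at most $K_A$.*

Wang states this for some $\alpha$. Second order estimates were later added by Wang and Wei [WW].

For the last statement, define the tilt-excess
$$\mathcal T(\theta,e)=\theta^{-n}\int_{\{|X\cdot e|<1,\ |X-(X\cdot e)e|<\theta\}}\varepsilon\big(|\nabla u_\varepsilon|^2-(\partial_eu_\varepsilon)^2\big).$$

**Theorem D** ([W, Theorem 3.3]). *Given $b\in(0,1)$, there are $\tau_0,\delta_0,K_0,C>0$ and $\theta\in(0,1/4)$ with the following property. Suppose $|u(0)|\le1-b$, $\Theta(0,4/\varepsilon)\le1+\tau_0$, and $\delta=\mathcal T(2,e_{n+1})^{1/2}$ satisfies $K_0\varepsilon\le\delta\le\delta_0$. Then $\mathcal T(\theta,e)\le\frac\theta2\delta^2$ for some unit vector $e$ with $|e-e_{n+1}|\le C\delta$.*

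Savin's proof, simplified in [S2], concerns minimizers and rests on a Harnack inequality for level sets. Wang's proof does not need minimality. He proves Theorem D using the varifold theory of Hutchinson and Tonegawa [HT], Allard's theorem [A], and a Lipschitz approximation of the level sets. The restriction $\delta\ge K_0\varepsilon$ stops his iteration early. He therefore also needs a semiconcavity estimate and the sliding method for Theorem B, and the regularity theory of Caffarelli and Córdoba [CC] for Theorem C. Thresholds of this kind remain in the later decay estimates of [DHP], for the abelian Higgs model, and [L+], for stable solutions.

### What is new

For a unit vector $e$, put
$$E(X,r,e)=r^{-n}\int_{B_r(X)}|\nabla u-S(u)e|^2,\qquad E(X,r)=\min_{|e|=1}E(X,r,e),$$
and let $e(X,r)$ be a minimizing vector.

**Theorem 1.** *Given $b,\alpha\in(0,1)$, there are $\tau\in(0,1)$ and $C$ such that, if $|u(X)|\le1-b$ and $\Theta(X,r)\le1+\tau$, then*
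$$E(X,s)\le C(s/r)^{2\alpha}E(X,r)\qquad\text{for }1\le s\le r.$$

To my knowledge this estimate is new. The possibility of such a strengthening is raised in the introduction of [W]. Since there is no threshold, Theorem B follows by letting $r\to\infty$, and Theorem C by summing a geometric series.

The reason for the gain is simple. The usual height $e\cdot X$ varies across the thickness of the interface, even for a planar solution. Our height $e\cdot X-g^{-1}(u)$ is constant for a planar solution with normal $e$, and it still satisfies a Caccioppoli inequality.

The proofs of Theorems 1, B, C and D use only interior elliptic estimates and textbook analysis. They use no varifolds, Allard theorem, Lipschitz approximation, Harnack inequality, barriers or sliding, and no result from [S1], [S2], [W] or [CC]. Theorem A also needs, as in the earlier proofs, the classical facts that minimizers blow down to perimeter minimizers and that these are flat when $n\le6$. Theorems A and B are proved by the end of Section 6.

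**Credit.** Harmonic approximation is De Giorgi's method. Deriving harmonicity and a Caccioppoli inequality from vertical variations follows [A] and [W]. The function $g^{-1}(u)$ is used in [ESS] and [W, Appendix A]. Our excess is the Modica–Mortola (or Bogomolny) defect, and related quantities appear in [FLS] and [DHP]. Averaging the height over slices is also done in [DHP]. Equations related to (6) below appear in [L+] and [LZ].

## 2. Preliminaries

Constants $c,C>0$ depend only on $n,W,b,\alpha$. Put
$$\Phi=g^{-1}(u),\qquad p=\nabla\Phi,\qquad \rho=2W(u)=g'(\Phi)^2 .$$
The gradient bound says that $|p|\le1$. The energy density, the discrepancy and the excess density are
$$\mu=\tfrac12\rho(1+|p|^2),\qquad \xi=\tfrac12\rho(1-|p|^2)\ge0,\qquad D_e=\rho|p-e|^2=|\nabla u-S(u)e|^2 .$$
Note that $\rho/2\le\mu\le\rho$ and $D_e\le4\rho$.

The equation shows that the tensor $T=\mu I-\nabla u\otimes\nabla u$ is divergence free. Hence
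$$\operatorname{div}\big(\mu X-(X\cdot\nabla u)\nabla u\big)=n\mu+\xi. \tag{1}$$
Integrating over $B_r$ gives Modica's monotonicity formula:
$$\sigma\omega_n\frac{d}{dr}\Theta(0,r)=r^{-n-1}\int_{B_r}\xi+r^{-n}\int_{\partial B_r}(\partial_ru)^2\ \ge0. \tag{2}$$
In particular,
$$\Theta(Y,t)\le(1-|Y|/R)^{-n}\,\Theta(0,R)\qquad\text{for }0<t\le R-|Y|. \tag{3}$$

We call $Z=\{|\Phi|\le L\}$ the *interface*. Here $L\ge1$ is a constant, chosen so large that $\{|u|\le1-b\}\subset Z$ and Lemma 2 holds. If $Y\in Z$, then $\rho\ge c$ on $B_1(Y)$. So (2) gives
$$\int_{B_t(Y)}\rho\ge ct^n\qquad(Y\in Z,\ t\ge1). \tag{4}$$

The next lemma handles everything that happens away from the interface.

**Lemma 2.** *Let $q=\rho$ or $q=D_e$. If $L$ is large, then for all nonnegative $\phi\in C_c^2$,*
$$\int\phi q\le C\int_Z\phi q+C\int|\Delta\phi|\,q. \tag{5}$$

*Proof.* It suffices to show that $\Delta q\ge-Cq$ everywhere and that $\Delta q\ge cq$ where $|u|$ is close to $1$. One then multiplies by $\phi$ and integrates by parts.

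For $q=\rho$, this follows from $\Delta\rho=2\rho\,(W''|p|^2+S'^2)$, since $S'^2\to W''(\pm1)$ at $\pm1$.

For $q=D_e$, write $D_e=|V|^2$ with $V=\nabla u-S(u)e$. From $W'=SS'$ and $W''=S'^2+SS''$ we get
$$\Delta V=W''V+S''\,(S^2-|\nabla u|^2)\,e,\qquad\text{hence}\qquad|\Delta V-W''V|\le2|SS''|\,|V|. \tag{6}$$
Thus $\Delta|V|^2\ge2(W''-2|SS''|)|V|^2$. Finally, $SS''=W''-S'^2$ is bounded and tends to $0$ at $\pm1$. ∎

## 3. Density close to one implies flatness

This section is a compactness argument with no rates.

**Lemma 3.** *Let $r_k\to\infty$, and let $u_k$ be solutions with $\Phi_k(0)$ and $\Theta_k(0,r_k)$ bounded. Along a subsequence there are points $X_k=o(r_k)$ such that $u_k(X_k+\cdot)$ converges in $C^2_{\rm loc}$ to a planar solution. Moreover, $\liminf\Theta_k(0,r_k)\ge1$.*

*Proof.* A subsequence of $u_k$ converges in $C^2_{\rm loc}$ to an entire solution $u$ with bounded $\Theta$. For the first claim, by a diagonal argument, it suffices to find translates of $u$ that converge to a planar solution.

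By (2), $\int_1^\infty r^{-n-1}\int_{B_r}\xi\,dr<\infty$, so $\int_{B_r}\xi=o(r^n)$. By (5),
$$\int_{B_{r/2}}\rho\le C|Z\cap B_r|+O(r^{n-2}).$$
Since $\Theta$ is positive and nondecreasing, it follows that
$$\liminf_{r\to\infty}r^{-n}|Z\cap B_r|>0. \tag{7}$$
For each $j$, Fubini's theorem gives $\int_{Z\cap B_r}\big(\int_{B_j(Y)}\xi\big)dY=o(r^n)$. So there is $Y_j\in Z$ with $\int_{B_j(Y_j)}\xi<1/j$.

A subsequence of $u(Y_j+\cdot)$ therefore converges to an entire solution with $|p|\equiv1$. The equation reads $g'(\Phi)\Delta\Phi=W'(u)(1-|p|^2)$. So the limiting $\Phi$ is harmonic with unit gradient, and hence affine.

For the second claim, pass first to a subsequence realizing the liminf. By (3), $\Theta_k(0,r_k)\ge(1-o(1))\Theta_k(X_k,t)$ for each fixed $t$. For a planar solution, $\Theta(0,t)\to1$ as $t\to\infty$. ∎

**Lemma 4.** *For each $\eta>0$ there are $\tau_\eta\in(0,1)$ and $r_\eta\ge1$ such that, if $0\in Z$, $r\ge r_\eta$ and $\Theta(0,2r)\le1+\tau_\eta$, then*
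$$E(0,r)\le\eta^2\qquad\text{and}\qquad\pm\Phi>1/\eta\ \text{ on }B_r\cap\{\pm e(0,r)\cdot X\ge\eta r\}.$$

*Proof.* Take a sequence with $r_k\to\infty$, $\Phi_k(0)$ bounded and $\Theta_k(0,2r_k)\le1+o(1)$. It suffices to prove the conclusion along a subsequence.

*Step 1: the energy concentrates on a hyperplane.* We may assume that the measures $A\mapsto(\sigma\omega_nr_k^n)^{-1}\int_{r_kA}\mu_k$ converge in $B_2$ to a measure $\nu$. The ratio $\vartheta(Y,t)=t^{-n}\nu(B_t(Y))$ is nondecreasing in $t$.

Suppose that, along some subsequence, $Y_k/r_k\to Y\in B_2$ with $\Phi_k(Y_k)$ bounded. Then $\vartheta(Y,\cdot)\ge1$ by Lemma 3. Conversely, (5) with $q=\rho$ shows that every point of $\operatorname{spt}\nu$ is such a limit. Therefore:

- $\vartheta(Y,\cdot)\ge1$ for $Y\in\operatorname{spt}\nu$, and $\vartheta(0,\cdot)\equiv1$;
- $|\Phi_k(r_k\,\cdot)|\to\infty$ locally uniformly in $B_2\setminus\operatorname{spt}\nu$.

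Suppose $\vartheta(Y,\cdot)\equiv1$ on $(0,t_0)$. Then (2), centred at $r_kY$, shows that $\xi_k+(\partial_ru_k)^2$ has integral $o(r_k^n)$ over $B_{tr_k}(r_kY)$ for each $t<t_0$. Passing to the limit in (1), with the same centre, gives
$$\operatorname{div}\big((X-Y)\nu\big)=n\nu\qquad\text{in }B_{t_0}(Y). \tag{8}$$
For $Y=0$ this says that $\nu(\lambda A)=\lambda^n\nu(A)$. Extend $\nu$ to $\mathbb R^{n+1}$ by this rule.

For $Y\in B_1\cap\operatorname{spt}\nu$ and $t,\lambda\in(0,1)$, we now have
$$1\le\vartheta(Y,t)=\vartheta(\lambda Y,\lambda t)\le\vartheta(\lambda Y,1)\le(1+\lambda)^n.$$
Letting $\lambda\to0$, we see that (8) holds for $Y$ with $t_0=1$. Subtracting (8) for the centre $0$ gives $Y\cdot\nabla\nu=0$ near the origin, and so everywhere by homogeneity.

Thus $\nu$ is invariant under translations by the linear span of its support. It is therefore a multiple of Lebesgue measure on that span. Since $\nu(B_t)=t^n$, the span is a hyperplane $e^\perp$.

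*Step 2: the phases on the two sides differ.* Along a subsequence, $u_k(r_k\,\cdot)$ tends to $1$ or to $-1$ on each half of $B_2\setminus e^\perp$. Put
$$P_k(X,t)=\frac1{\sigma\omega_nt^n}\int_{B_t(X)}\rho_kp_k .$$
The field $\rho p$ is the gradient of $\int_{-1}^uS$, and $\int_{-1}^1S=\sigma$. By the divergence theorem, $P_k(0,r_k)\to0$ if the two phases agree. If they differ, orient $e$ towards the phase $+1$. Then $P_k(0,r_k)\to e$.

Suppose they agree, and take $X_k$ from Lemma 3. The same computation gives $P_k(X_k,r_k/2)\to0$. On the other hand, convergence to a planar solution gives $\lim_{t\to\infty}\lim_k|P_k(X_k,t)|=1$. By continuity, there are $t_k\to\infty$ with $t_k\le r_k/2$ and $|P_k(X_k,t_k)|=1/2$.

By (3), everything proved so far applies to $u_k(X_k+\cdot)$ with the radii $t_k$. So a subsequence of $|P_k(X_k,t_k)|$ tends to $0$ or $1$, a contradiction.

Hence $P_k(0,r_k)\to e$. For any unit vector $e'$ we have $D_{e'}=2\mu-2\rho\,p\cdot e'$, so
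$$E_k(0,r_k,e')=2\sigma\omega_n\big(\Theta_k(0,r_k)-P_k(0,r_k)\cdot e'\big).$$
Thus $E_k(0,r_k)\to0$, and the minimizing vectors tend to $e$. Together with Step 1, this proves the lemma. ∎

## 4. The Caccioppoli inequality

Fix a unit vector $e$, and write $D=D_e$. Define
$$w=w_e=e\cdot X-\Phi,\qquad J=Te,\qquad Q=J\cdot\nabla w.$$
Then $\operatorname{div}J=0$ and $D=\rho|\nabla w|^2$.

Put $a=\frac12(1+|p|^2)\le1$ and $\beta=p\cdot e$. We have $J=\rho(ae-\beta p)$, $\nabla w=e-p$ and $D=2\rho(a-\beta)$. Multiplying out gives
$$Q=\rho(1+\beta)(a-\beta),\qquad|J|^2=\rho^2(a+\beta)(a-\beta),\qquad|J-\rho\nabla w|=\rho(a-\beta).$$
Since $a\le 1$, we obtain the three facts on which the proof rests:
$$Q=\tfrac12(1+p\cdot e)D,\qquad|J|^2\le\rho Q,\qquad|J-\rho\nabla w|=\tfrac12D. \tag{9}$$

Test $\operatorname{div}J=0$ with $\phi^2(w-\lambda)$, where $\phi\in C_c^1$ and $\lambda\in\mathbb R$. This gives $\int\phi^2Q=-2\int\phi(w-\lambda)J\cdot\nabla\phi$. By (9) and Cauchy–Schwarz,
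$$\int\phi^2Q\le4\int\rho(w-\lambda)^2|\nabla\phi|^2. \tag{10}$$
So we control $D$ wherever $p\cdot e\ge0$. The next lemma covers the remaining points. The idea is that $p$ cannot turn from $e$ to $-e$ without passing through directions where $Q$ is large.

**Lemma 5.** *There are constants $\tau_*>0$ and $\Lambda\ge24$ such that, if $r\ge1$, $\Theta(0,\Lambda r)\le1+\tau_*$ and $E(0,3r,e)\le\tau_*$, then for every $\lambda\in\mathbb R$,*
$$\int_{B_r}D\le\frac C{r^2}\int_{B_{5r}}\big(\rho(w-\lambda)^2+D\big).$$

*Proof.* By (5) and (10), it suffices to prove
$$\int_{Z\cap B_{2r}}D\le C\int_{B_{4r}}Q. \tag{11}$$

We first fix the constants. By (4) and Cauchy–Schwarz, there is $\eta>0$ such that, for $Y\in Z$ and $t\ge1$, the bound $E(Y,t)\le\eta^2$ implies
$$\int_{B_t(Y)}\rho\,|p-e(Y,t)|\le\frac18\int_{B_t(Y)}\rho. \tag{12}$$
Take $\Lambda$ large and $\tau_*$ small. Then (3) and Lemma 4 give (12) for all $Y\in Z\cap B_{2r}$ and $r_\eta\le t\le r$.

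Let $Y\in Z\cap B_{2r}$ satisfy $p(Y)\cdot e<0$. The integral $\int_{B_t(Y)}\rho\,p\cdot e$ is negative for small $t$. For $t=r$ it is positive if $\tau_*$ is small, by (4) and the inequality $2\rho\,p\cdot e\ge\rho-D$. So it vanishes for some $t=t_Y\in(0,r)$. We claim that
$$\int_{B_{t+1}(Y)}Q\ge c(t+1)^n. \tag{13}$$
We use the pointwise bound $2Q\ge\rho(1+\beta)(1-\beta)^2\ge\rho(1-2|p\cdot e|)$.

- Suppose $t\ge r_\eta$. The choice of $t$ and (12) give $|e(Y,t)\cdot e|\le\frac18$. Using (12) again, $\int_{B_t(Y)}\rho|p\cdot e|\le\frac14\int_{B_t(Y)}\rho$. Now (13) follows from (4).
- Suppose $t<r_\eta$. Then $p\cdot e$ vanishes at some $Y'\in B_t(Y)$. On $B_1(Y')$ we have $|\Phi|\le L+r_\eta+1$. Hence $\rho\ge c$ there, and $|\nabla p|\le C$ by interior estimates for $u$. So $Q\ge c$ on $B_c(Y')$, which gives (13).

By Vitali's lemma, there are disjoint balls $B_{t_i+1}(Y_i)\subset B_{4r}$ of this kind whose fivefold enlargements cover $Z\cap B_{2r}\cap\{p\cdot e<0\}$. By (3) and (13), the integral of $D$ over this set is at most
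$$C\sum_i(t_i+1)^n\le C\int_{B_{4r}}Q.$$
Where $p\cdot e\ge0$ we have $D\le2Q$. This proves (11). ∎

## 5. Proof of Theorem 1

**Proposition 6.** *There are $\theta,\tau\in(0,1)$ and $r_0$ such that, if $0\in Z$, $r\ge r_0$ and $\Theta(0,2r)\le1+\tau$, then $E(0,\theta r)\le\theta^{2\alpha}E(0,r)$.*

This implies Theorem 1 for every centre $X\in Z$. Indeed, by (2) the density hypothesis persists at smaller radii, so we can iterate from $r/2$ down to $r_0$. The remaining radii are covered by the trivial bound $E(X,s)\le(t/s)^nE(X,t)$ for $s\le t$.

*Proof.* Fix $\theta\in(0,1/\Lambda)$. Consider any sequence of solutions with $0\in Z$, $r\to\infty$ and $\Theta(0,2r)\le1+o(1)$. We omit the index, and put $\delta^2=E(0,r)$. We will show that, along a subsequence,
$$E(0,\theta r)\le(C\theta^2+o(1))\,\delta^2, \tag{14}$$
with $C$ independent of $\theta$ and of the sequence. Choosing $\theta$ with $C\theta^2<\theta^{2\alpha}$ then proves the proposition by contradiction.

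We may assume that $\delta>0$ and $e(0,r)=e_{n+1}$. Let $w=y-\Phi$, $D$ and $J$ refer to this direction. Lemma 4 applies with some $\eta\to0$. Put $M=1/\eta$ and $H=\eta r$. Then $\delta\le\eta$ and
$$\pm\Phi>M\quad\text{on }B_r\cap\{\pm y\ge H\}.$$
Since $|p|\le1$, we have $M\le H$. We may assume that $M\ge L$ and $\eta<1/4$.

We work in the cylinder $U\times I\subset B_{3r/4}$, where $U=B'_{r/2}$ and $I=(-r/2,r/2)$. For $x\in U$, put
$$m(x)=\int_I\rho\,dy,\qquad f(x)=\int_ID\,dy,\qquad\hat f(x)=\int_I(H^2+y^2)D\,dy.$$
Then
$$\int_Uf\le\delta^2r^n,\qquad\int_U\hat f\le CH^2\delta^2r^n=o(\delta^2r^{n+2}). \tag{15}$$
For the second bound, apply (5) with $\phi=y^2\zeta$, where $\zeta$ is a standard cutoff between $B_{3r/4}$ and $B_r$. Here $|\Delta\phi|\le C$, and $|y|\le H$ on $Z\cap B_r$.

Since $\rho=\rho\Phi_y+\rho w_y$ and $\int_I\rho\Phi_y\,dy\le\sigma$, we have $m\le\sigma+\sqrt{mf}$. It follows that
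$$m\le2\sigma+f,\qquad m-\sigma\le\int_I\rho|\nabla w|\,dy\le C(\sqrt f+f). \tag{16}$$

**Step 1: the mean height.** Let $\sigma_M=\int_{-M}^Mg'^2$. Let $F$ be the Lipschitz function that rises from $0$ to $1$ with $F'=\sigma_M^{-1}g'^2\mathbf 1_{(-M,M)}$. Define
$$h(x)=\int_Iw\,\partial_y[F(\Phi)]\,dy=H-\int_{-H}^HF(\Phi)\,dy-\int_{-M}^MtF'(t)\,dt .$$
The second formula shows that $h$ is Lipschitz, and that
$$|h|\le2H,\qquad\sigma_M\nabla h=\int_{I\cap\{|\Phi|<M\}}\rho\,\nabla_xw\,dy\quad\text{a.e.} \tag{17}$$
We claim that, for each $x\in U$ and each number $\lambda$ with $|\lambda|\le CH$,
$$\int_I\rho(w-\lambda)^2dy\le C(h-\lambda)^2+C\hat f. \tag{18}$$

This is a one-dimensional Hardy inequality. Choose $y_0\in(-H,H)$ with $\Phi(x,y_0)=0$, and put $z=w-y_0$. Then $z(y_0)=0$, $0\le z_y\le2$ and $\rho z_y^2\le D$. Let
$$\Gamma=\int_\Phi^\infty g'^2\quad\text{for }y>y_0,\qquad\Gamma=-\int_{-\infty}^\Phi g'^2\quad\text{for }y<y_0 .$$
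Then $\rho=\rho z_y-\Gamma_y$ away from $y_0$. Moreover,
$$|\Gamma|\le C\rho+Cf\,\mathbf 1_{\{|y|<H\}}.$$
To see this, let $y>y_0$; the other side is symmetric.

- If $\Phi(y)\ge-1$, then $\Gamma=\int_u^1S\le C\rho$, because $S(t)$ is comparable to $1-t$ on $[g(-1),1]$.
- If $\Phi(y)<-1$, then $|y|<H$. Integrating $D\ge\rho(1-\Phi_y)^2\ge-4\rho\Phi_y$ from $y_0$ to $y$ gives $f\ge4\int_{-1}^0g'^2$. So $\Gamma\le\sigma\le Cf$.

Now integrate by parts. The boundary terms vanish at $y_0$ and are nonpositive at the ends of $I$. Hence
$$\int_I\rho z^2\le\int_I\rho z_yz^2+2\int_I\Gamma zz_y\le C\int_I\rho|z|(1+|z|)z_y+CH^2f .$$
Since $|z|\le2(H+|y|)$, Young's inequality gives $\int_I\rho z^2\le C\hat f$.

Next, $h-y_0=\int_Iz\,\partial_y[F(\Phi)]\,dy$, so $(h-y_0)^2\le Cm\hat f$. We also have $(h-y_0)^2\le9H^2$. Using the first bound when $f\le1$ and the second when $f>1$, we get $(h-y_0)^2\le C\hat f$. Therefore
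$$\int_I\rho(w-\lambda)^2\le2\int_I\rho z^2+2(2\sigma+f)(y_0-\lambda)^2\le C(h-\lambda)^2+C\hat f,$$
which is (18).

**Step 2: compactness.** Let $\lambda_0$ be a median of $h$ on $U$. On $B'_{1/2}$, define
$$v(x)=\frac{h(rx)-\lambda_0}{\delta r},\qquad G(x)=\frac{\sqrt{f(rx)}}\delta .$$
By (15)–(17), we have $\|G\|_{L^2}\le1$, $|\nabla v|\le C(G+\delta G^2)$ and $\delta|v|\le4\eta\le1$. Hence
$$|\nabla(v|v|)|\le C(|v|G+G^2).$$
The function $v|v|$ has median zero. So the $L^1$ Poincaré inequality gives
$$\|v\|_{L^2}^2\le C\|\nabla(v|v|)\|_{L^1}\le C(\|v\|_{L^2}+1).$$
Thus $\|v\|_{L^2}\le C$, and $v|v|$ is bounded in $W^{1,1}$. By Rellich's theorem, a subsequence of $v|v|$ converges in $L^1$. Since $|s-t|^2\le2\big|s|s|-t|t|\big|$ for real $s,t$, we get $v\to v_\infty$ in $L^2(B'_{1/2})$, with $\|v_\infty\|_{L^2}\le C$.

**Step 3: the limit is harmonic.** Let $\phi\in C_c^\infty(B'_{1/2})$. Let $\psi\in C_c^\infty(-\frac12,\frac12)$ equal $1$ on $[-\frac14,\frac14]$. Test $\operatorname{div}J=0$ with $\phi(x/r)\psi(y/r)$.

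By (9), we may replace $J$ by $\rho\nabla w$ with an error of size $D/2$. On $\{|\Phi|<M\}$ the factor $\psi$ is identically $1$, and (17) applies. We obtain
$$\sigma_M\,\delta r^n\Big|\int\nabla v\cdot\nabla\phi\Big|\le C_\phi\int_{U\times I}D+C_\phi\int_{(U\times I)\cap\{|\Phi|\ge M\}}\rho|\nabla w| .$$
The first term on the right is $O(\delta^2r^n)$.

For the second, note that $\int_{I\cap\{|\Phi|<M\}}\rho\,dy\ge\sigma_M$ on each vertical line, because $\Phi_y\le1$. So by (15) and (16),
$$\int_{(U\times I)\cap\{|\Phi|\ge M\}}\rho\le\int_U(m-\sigma_M)\le C(\sigma-\sigma_M+\delta)r^n=o(r^n).$$
By Cauchy–Schwarz, the second term is $o(\delta r^n)$. Hence $\int v_\infty\Delta\phi=0$, and $v_\infty$ is harmonic.

**Step 4: tilting.** Let $\ell$ be the first order Taylor polynomial of $v_\infty$ at $0$. Its coefficients are bounded by $C$, and $|v_\infty-\ell|\le C\theta^2$ on $B'_{5\theta}$. Apply (18) with $\lambda(x)=\lambda_0+\delta r\,\ell(x/r)$, which satisfies $|\lambda(x)|\le CH$. Integrating in $x$ and using (15), we get
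$$\int_{B_{5\theta r}}\rho\,(w-\lambda(x))^2\le(C\theta^{n+4}+o(1))\,\delta^2r^{n+2}.$$

Let $e'$ be the unit vector in the direction of $(-\delta\nabla\ell,1)$. It differs from that vector by $O(\delta^2)$. So on $B_r$,
$$w_{e'}-\lambda(0)=w-\lambda(x)+O(\delta^2r).$$
Also $\int_{B_r}D_{e'}\le C\delta^2r^n$. Hence Lemma 5 eventually applies with radius $\theta r$ and direction $e'$. It gives
$$E(0,\theta r,e')\le\frac C{(\theta r)^{n+2}}\Big[(\theta^{n+4}+o(1))\delta^2r^{n+2}+\delta^4r^{n+2}+\delta^2r^n\Big]=(C\theta^2+o(1))\,\delta^2 .$$
This is (14). ∎

## 6. Entire solutions

**Proof of Theorem B.** Take $\tau$ from Theorem 1 with $b=\alpha=1/2$. The proof of (7) applies to any entire solution with bounded $\Theta$, so there is a point $X\in Z$. By (3), $\Theta(X,r)\le1+\tau$ for all $r$. In particular, $E(X,r)\le C$.

Letting $r\to\infty$ in Theorem 1 gives $E(X,s)=0$ for every $s\ge1$. So $\nabla\Phi$ is a constant unit vector, and $u$ is planar. ∎

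**Proof of Theorem A.** We use two classical facts.

1. Let $u$ be an entire minimizer. Along some sequence $\varepsilon\to0$, the energy measures $\big(\frac\varepsilon2|\nabla u_\varepsilon|^2+\frac1\varepsilon W(u_\varepsilon)\big)dX$ converge locally to $\sigma$ times the perimeter measure of a locally perimeter minimizing set $\Omega\subset\mathbb R^{n+1}$. This is the Modica–Mortola theory; see [M2] and [HT, Theorem 2].
2. If $n\le6$, such a set is empty, the whole space, or a half-space. See [Si] and [G, Chapter 17].

Together with (2), they give $\lim_{r\to\infty}\Theta(0,r)\le1$. Now apply Theorem B. ∎

## 7. The local theorems

We first turn Theorem 1 into a pointwise estimate. Suppose $X\in Z$, $B_s(X)\subset B_t(Y)$ and $1\le s\le t\le2s$. By (4), any unit vectors $e,e'$ satisfy
$$|e-e'|^2\le C\big(E(X,s,e)+E(Y,t,e')\big). \tag{19}$$
By (6), the field $V=S(u)(p-e)$ satisfies $|\Delta V|\le C|V|$. So for $X\in Z$, interior estimates give
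$$\|p-e\|_{C^1(B_1(X))}\le CE(X,2,e)^{1/2}.$$
Combine this with Theorem 1, and sum the bounds on $|e-e'|$ from (19) over dyadic radii between $2$ and $s$. Whenever $X\in Z$, $\Theta(X,r)\le1+\tau$ and $2\le s\le r$, we obtain
$$|p(X)-e(X,s)|\le C(s/r)^\alpha E(X,r)^{1/2},\qquad\sup_{B_1(X)}|\nabla p|\le Cr^{-\alpha}. \tag{20}$$

Now suppose that $0\in Z$ and $\Theta(0,4R)\le1+\tau'$, where $\tau'\le\tau/2$ and $R$ is large. By (3), if $\gamma\in(0,1/3)$ is small, then $\Theta(X,2R)\le1+\tau$ for all $X\in B_{\gamma R}$. We claim that
$$|p(X)-p(Y)|\le C(|X-Y|/R)^\alpha\qquad\text{for }X,Y\in Z\cap B_{\gamma R}. \tag{21}$$
Let $d=|X-Y|$. If $d<1$, use the gradient bound in (20). If $d\ge1$, compare $e(X,2d)$ with $e(Y,3d)$ using (19) and Theorem 1, and then use (20). This proves (21), with $C$ independent of $\gamma$.

Fix $\gamma$ so small that $|p-p(0)|\le1/4$ on $Z\cap B_{\gamma R}$. Given a small $\eta<1/L$, Lemma 4 applies to $B_{2R}$ once $\tau'$ is small and $R$ is large. Put $e_0=e(0,2R)$. By (20), $|p(0)-e_0|\le C\eta$. Hence
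$$|p-e_0|\le\tfrac12\ \text{ on }Z\cap B_{\gamma R},\qquad\pm\Phi>L\ \text{ on }B_{2R}\cap\{\pm e_0\cdot X\ge2\eta R\}. \tag{22}$$

**Proof of Theorem C.** Take $R_A=8/\gamma$, $R=2/(\gamma\varepsilon)$ and $\eta<\gamma/4$. Choose $\tau_A$ and $\varepsilon_A$ so that (21) and (22) hold. Rotate so that $e_0=e_{n+1}$.

The cylinder $B'_{1/\varepsilon}\times(-1/\varepsilon,1/\varepsilon)$ lies in $B_{\gamma R}$. By (22), on each of its vertical segments $\Phi$ goes from below $-L$ to above $L$, and $\Phi_y\ge1/2$ wherever $|\Phi|\le L$. So each value in $[-L,L]$ is taken exactly once.

The corresponding level set is therefore a $C^1$ graph with gradient $-\nabla_x\Phi/\Phi_y$, which is bounded by $2$. After rescaling by $\varepsilon$, (21) bounds the $C^\alpha$ seminorm of this gradient. ∎

**Proof of Theorem D.** Take $\alpha=3/4$ and $R=1/\varepsilon$. Note that $R\ge K_0/\delta_0$. We choose $\theta$ first, then $\eta$ and $\delta_0$, and finally $\tau_0$ and $K_0$.

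We have $\int_{B_R}\rho|\nabla_x\Phi|^2\le C\delta^2R^n$ and $E(0,2R,e_0)\le\eta^2$. By (4), after a reflection in $y$ if necessary, $|e_0-e_{n+1}|\le C(\delta+\eta)$. So (22) gives $\Phi_y\ge0$ on $Z\cap B_{\gamma R}$. On this set, therefore,
$$|p-e_{n+1}|\le2|\nabla_x\Phi|+(1-|p|).$$

Write $A(r)=E(0,r,e_{n+1})$, and let $2\le r\le\gamma R/2$. By (20) with $s=2$, we have $(1-|p|)^2\le Cr^{-3/2}A(3r)$ on $Z\cap B_{2r}$. Hence (5) gives
$$A(r)\le Cr^{-n}\int_{B_{2r}}|\nabla_xu|^2+Cr^{-3/2}A(3r).$$
Apply this with $r=\gamma R/2$ and then with $r=\gamma R/6$. We get
$$A(\gamma R/6)\le C(\delta^2+R^{-3})\le C\delta^2.$$

Let $\theta<\gamma/12$ and $e=e(0,2\theta R)$. By Theorem 1, (19) and (20),
$$E(0,2\theta R,e)\le C\theta^{3/2}\delta^2,\qquad|e-e_{n+1}|\le C\delta .$$
In the unscaled variables, the integrand of $\mathcal T(\theta,e)$ is at most $\min(D_e,\rho)$. So the ball $B_{2\theta R}$ contributes at most $C\theta^{3/2}\delta^2$. Fix $\theta$ so that this is at most $\theta\delta^2/4$.

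The rest of the cylinder lies in $B_{3R/2}\cap\{|e\cdot X|\ge\theta R\}$. If $\eta$ and $\delta_0$ are small, (22) gives $Z\cap B_{2R}\subset\{|e\cdot X|\le\theta R/2\}$. Apply (5) with $q=\rho$ and a cutoff that vanishes on $Z$. It shows that this part contributes at most $C_\theta R^{-2}\le C_\theta K_0^{-2}\delta^2$. For large $K_0$, this is at most $\theta\delta^2/4$. ∎
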